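\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,a4wide}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\CS{{\mathcal{CS}}_+}
\def\Tr{{\rm Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On seven vectors that can be approximated, but not realized,
in the cone of positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the inner products of $n$ given vectors can be approximated
arbitrarily well by the numbers $\Tr(A_jA_k)$, where $A_1,\dots,A_n$ are
positive semidefinite matrices of unrestricted size. Can they then be obtained
exactly? The answer was known to be yes for $n\le4$ and no for $n\ge10$. We
prove that it is no for every $n\ge7$. Thus the completely positive
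semidefinite cone is not closed in three of the five sizes that were open.

Our example consists of seven vectors in $\RR^4$ with an explicit rational Gram
matrix. It is realized by positive Hilbert--Schmidt operators built from the
Fibonacci numbers. Unlike the known examples with ten vectors, it has no
realization in any von Neumann algebra with a tracial state. In particular, a
published description of the closure of the cone by tracial ultraproducts does
not hold.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

We use the word ``positive'' for positive semidefinite matrices and operators.
Positive matrices $A_1,\dots,A_n\in M_d(\CC)$ are said to {\it realize} the
vectors $\mathbf v_1,\dots,\mathbf v_n$ of a Euclidean space if
\begin{equation}\label{realize}
\Tr(A_jA_k)=\langle\mathbf v_j,\mathbf v_k\rangle\qquad(j,k=1,\dots,n).
\end{equation}
Normalizing the trace would only rescale the matrices. The Gram matrices of the
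configurations that are realizable for some $d$ form a convex cone $\CS^n$, the
{\it completely positive semidefinite cone} of Laurent and Piovesan \cite{LP}.

Frenkel and Weiner \cite{FW} observed that up to four vectors are realizable as
soon as their inner products are nonnegative. Their main theorem gives five
vectors with nonnegative inner products that are not realizable, even if
$M_d(\CC)$ is replaced by a {\it finite} von Neumann algebra, by which we mean
one with a faithful normal tracial state. They left open the problem of
characterizing the realizable configurations.

One would like a characterization by a list of non-strict inequalities between
continuous functions of the inner products. Such a list, finite or infinite,
exists precisely when $\CS^n$ is closed. Closedness is also necessary for the
existence of a size $d$, depending only on $n$, that suffices for all
realizable configurations. So it is natural to ask how many vectors are needed
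for a configuration which is not realizable, although it is a limit of
realizable ones.

A second question is where such a limit can be realized. There are two obvious
infinite-dimensional substitutes for $M_d(\CC)$. Keeping the normalized trace
leads to finite von Neumann algebras, as in \cite{FW}. Keeping the ordinary
trace leads to Hilbert--Schmidt operators, as in \cite{LP}. We shall see that
seven vectors are enough to tell these apart.

\subsection{Relation to quantum correlations and main results}

The known examples of non-closure come from quantum correlations, which form a
projection of an affine section of $\CS^n$; see \cite{SV}. Slofstra's theorem
\cite{Sl} implies that $\CS^n$ is not closed for $n\ge1942$. Dykema, Paulsen
and Prakash \cite{DPP} lowered this to $n\ge10$; see also \cite{MR}. To our
knowledge this is the best bound so far, and the cases $5\le n\le9$ are listed
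as open in \cite{AKN}.

The ten vectors of \cite{DPP} correspond to five projections and their
complements, and they can be realized in a finite von Neumann algebra. Three
projections give no such example \cite{Ru}. Whether four projections do, which
would give $n=8$, is open \cite{sync}. A recent non-semialgebraicity theorem of
Gao, Ji and Liu \cite{GJL} for four projections does imply that no single $d$
suffices for $n=8$. General correlations need one vector for each outcome of
each measurement of each party. The non-attainment theorem of Pauwels \cite{Pa}
for three binary measurements per party therefore corresponds to $n=12$.

In Section~\ref{sec:model} we construct seven positive Hilbert--Schmidt
operators spanning a space of dimension four, and we compute their Gram matrix
$G$. Truncating them shows that $G$ lies in the closure of $\CS^7$. In
Section~\ref{sec:no} we prove our main result: {\it $G$ is not the Gram matrix
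of positive elements of any finite von Neumann algebra}. So the conclusion of
the theorem of Frenkel and Weiner holds for a configuration that matrices
approximate as well as we like. It follows that for every $n\ge7$ the cone
$\CS^n$ is not closed and no single $d$ suffices.

The argument has the following sources. Operators made of two interlaced
families of $2\times2$ blocks were used by P\'al and V\'ertesi \cite{PV}.
Coladangelo and Stark \cite{CS} excluded finite-dimensional realizations of a
correlation by forcing two pairings of its Schmidt coefficients that together
produce an infinite descent; see also Beigi \cite{Be}. Their results already
separate Hilbert--Schmidt operators from matrices for larger $n$ (Beigi's for
$n=16$), and the last step of our proof is a tracial form of their idea. We
also use the standard geometry of two projections \cite{Ha}. What is new is the
way the two pairings are forced. The first costs four vectors and leaves the
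ratio of the paired eigenvalues free. The second costs three more, and comes
from the case of equality in a trace inequality whose proof uses the first
pairing.

Our theorem contradicts a statement of Burgdorf, Laurent and Piovesan
\cite{BLP}, according to which the closure of $\CS^n$ consists of the Gram
matrices of positive elements of a tracial ultraproduct of matrix algebras. We
return to this at the end of the paper. We do not decide whether $\CS^5$ and
$\CS^6$ are closed.

\section{An embedding via the Fibonacci numbers}\label{sec:model}

Our seven operators will be called $P,Q,P',Q',R,R',T$. With rows and columns in
this order, put
\[
G=\frac1{7700}\begin{pmatrix}
8008&490&0&7518&6174&2324&10710\\
490&8008&7518&0&6174&2324&10710\\
0&7518&8008&490&3975&3543&14343\\
7518&0&490&8008&3975&3543&14343\\
6174&6174&3975&3975&12348&0&846\\
2324&2324&3543&3543&0&4648&20574\\
10710&10710&14343&14343&846&20574&100800
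\end{pmatrix}.
\]

\begin{theorem}\label{model}
The matrix $G$ has rank $4$. It is the Gram matrix of positive Hilbert--Schmidt
operators $P,Q,P',Q',R,R',T$ that satisfy
\begin{equation}\label{linear}
P+P'=Q+Q',\qquad P+Q=R+R',\qquad 3(P'+Q')+T=2R+9R'.
\end{equation}
In particular, $G$ belongs to the closure of $\CS^7$.
\end{theorem}

\begin{proof}
Let $F_0=0$, $F_1=1$, $F_{k+2}=F_{k+1}+F_k$, and put
\[
w_k=\frac{F_{k+2}}{3^k},\qquad a_k=\frac{F_k}{F_{k+2}},\qquad
c_k=\frac{9a_k^2}{7(7-8a_k)}\qquad(k\ge0).
\]
Since $0\le a_k\le1/2$, we have $0\le c_k<1$. The Fibonacci recursion gives
\begin{equation}\label{fib}
2-\frac{3w_{k+1}}{w_k}=a_k\quad(k\ge0),\qquad
9-\frac{3w_{k-1}}{w_k}=9a_k\quad(k\ge1).
\end{equation}
Take a Hilbert space with orthonormal basis
$\mathbf e_0^+,\mathbf e_1^-,\mathbf e_1^+,\mathbf e_2^-,\mathbf e_2^+,\dots$.
We group consecutive basis vectors into pairs in both possible ways.

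First, on the plane with basis $(\mathbf e_k^+,\mathbf e_{k+1}^-)$, $k\ge0$, let
\[
W=\begin{pmatrix}w_k&0\\0&w_{k+1}\end{pmatrix},\qquad
V=\begin{pmatrix}w_{k+1}&0\\0&w_k\end{pmatrix},\qquad
Y=\sqrt{w_kw_{k+1}}\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and define
\[
P=\frac{W+Y}2,\qquad Q=\frac{W-Y}2,\qquad P'=\frac{V-Y}2,\qquad Q'=\frac{V+Y}2.
\]
Each block of these four operators has determinant zero and positive trace, so
they are positive.

Second, on the plane with basis $(\mathbf e_k^+,\mathbf e_k^-)$, $k\ge1$, where
$W$ is the scalar $w_k$, let
\[
R'=w_k\begin{pmatrix}c_k&\sqrt{c_k-c_k^2}\\ \sqrt{c_k-c_k^2}&1-c_k\end{pmatrix},
\]
and let $R'\mathbf e_0^+=0$. Define
\[
R=W-R',\qquad T=2W+7R'-3V.
\]
Then \eqref{linear} holds. The block of $R'$ is $w_k$ times a projection, so $R$
and $R'$ are positive. By \eqref{fib}, $T\mathbf e_0^+=0$ and the other blocks
of $T$ are
\[
w_k\begin{pmatrix}a_k+7c_k&7\sqrt{c_k-c_k^2}\\
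7\sqrt{c_k-c_k^2}&9a_k-7c_k\end{pmatrix}.
\]
Such a block has determinant $w_k^2\big(9a_k^2-7c_k(7-8a_k)\big)=0$ and trace
$10a_kw_k=10F_k/3^k$. Hence $T$ is positive as well. All these operators are
Hilbert--Schmidt because $w_k$ decays exponentially.

To find the inner products, substitute $x=1/9$ in the generating functions
\[
\sum_{k\ge0}F_k^2x^k=\frac{x-x^2}{1-2x-2x^2+x^3},\qquad
\sum_{k\ge0}F_kF_{k+1}x^k=\frac{x}{1-2x-2x^2+x^3}.
\]
The values are $72/550$ and $81/550$, whence
\[
\sum_{k\ge0}w_k^2=\frac{882}{550},\qquad
\sum_{k\ge0}w_kw_{k+1}=\frac{537}{550},\qquad
\Tr(T^2)=\frac{7200}{550}.
\]
We obtain
\begin{equation}\label{values}
\begin{aligned}
\Tr(W^2)=\Tr(V^2)&=\frac{16996}{7700},&\qquad
\Tr(WV)=\Tr(Y^2)&=\frac{15036}{7700},\\
\Tr(R'^2)=\Tr(R'W)&=\frac{4648}{7700},&
\Tr(R'V)&=\frac{7086}{7700},
\end{aligned}
\end{equation}
where the last value comes from the expansion
\[
\Tr(T^2)=13\,\Tr(W^2)-12\,\Tr(WV)+77\,\Tr(R'^2)-42\,\Tr(R'V).
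\]
Moreover, $Y$ is orthogonal to $W$, $V$ and $R'$. The entries of $G$ now follow
by bilinearity. The rank is $4$ because the seven operators have the same span
as the linearly independent operators $W,V,Y,R'$.

Finally, compress the seven operators to the span of the first $d$ basis
vectors. The compressions are positive $d\times d$ matrices. They converge to
the original operators in Hilbert--Schmidt norm, so their Gram matrices
converge to $G$.
\end{proof}

\section{Why the configuration cannot be realized}\label{sec:no}

In the construction above, the first grouping matches all the vectors
$\mathbf e_k^+$ with all the vectors $\mathbf e_k^-$, while the second leaves
out $\mathbf e_0^+$. We shall recover both matchings from $G$ and see that a
finite trace cannot accommodate them. The second matching will be supplied by
the following lemma.

Let $\N$ be a von Neumann algebra with a faithful normal finite trace $\omega$.
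Let $z\in\N$ be self-adjoint and let $r\in\N$ be a projection, with
\[
z\le1,\qquad z+7r\ge0.
\]
Let $f$ be the spectral projection of $z$ for $(-\infty,0)$, and put
\[
f^\perp=1-f,\qquad a=zf^\perp,\qquad b=(z+7)f.
\]
Thus $0\le a\le1$ and $0\le b\le7$.

\begin{lemma}\label{wall}
We have
\[
\omega\big((14z-81)(r-f)\big)\le9\,\omega(a^2)+\tfrac19\,\omega(b^2).
\]
If equality holds, then there is a partial isometry $u\in\N$ such that
\begin{equation}\label{matching}
u^*u\le f,\qquad uu^*\le f^\perp,\qquad b=9u^*au,\qquad 9a=ubu^*.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
x=f^\perp rf,\qquad c=f-frf,\qquad c'=f^\perp rf^\perp.
\]
From $r^2=r$ we get $x^*x=c-c^2$ and $c'x=xc$. The number $1$ is not an
eigenvalue of $c$. Indeed, an eigenvector $\xi$ would satisfy $f\xi=\xi$ and
$r\xi=0$, so that $\langle(z+7r)\xi,\xi\rangle<0$. Therefore $\ker x=\ker c$.

Let $x=u|x|$ be the polar decomposition. Then $u^*u\le f$ is the support of $c$,
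and $uu^*\le f^\perp$. The operator $c'u-uc$ vanishes on $\ker x$. Since $c$
commutes with $|x|$, it also vanishes on the range of $|x|$. So $c'u=uc$. It
follows that $u^*c'u=c$, that $c'$ commutes with $uu^*$, and that
\[
e:=c'-ucu^*=c'(1-uu^*)\ge0.
\]
Write $\tilde a=u^*au$. As $z=a+b-7f$ commutes with $f$, we have
\begin{align}
\omega(r-f)&=\omega(c')-\omega(c)=\omega(e),\label{one}\\
\omega\big(z(r-f)\big)&=\omega(ae)+\omega(\tilde ac)-\omega(bc)+7\omega(c).
\label{two}
\end{align}

The positive operator $t=z+7r$ satisfies
\[
ftf=b-7c,\qquad u^*tu=\tilde a+7c,\qquad ftf^\perp=7x^*,\qquad utu=7x.
\]
With $j=u-u^*$, the operator $jtj^*$ is positive too. Hence
\begin{align*}
0\le\tfrac12\,\omega(t\,jtj^*)
&=\omega(t\,u^*tu)-{\rm Re}\,\omega(t\,utu)\\
&=\omega\big((b-7c)(\tilde a+7c)\big)-49\,\omega(c-c^2)\\
&=\omega(\tilde ab)-7\big(\omega(\tilde ac)-\omega(bc)+7\omega(c)\big).
\end{align*}
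Combine this with \eqref{one}, \eqref{two} and $\omega(ae)\le\omega(e)$ to get
\begin{align*}
\omega\big((14z-81)(r-f)\big)
&\le2\,\omega(\tilde ab)+14\,\omega(ae)-81\,\omega(e)\le2\,\omega(\tilde ab)\\
&=9\,\omega(\tilde a^2)+\tfrac19\,\omega(b^2)
-\tfrac19\,\omega\big((9\tilde a-b)^2\big).
\end{align*}
The map $y\mapsto uu^*yuu^*$ is an orthogonal projection for the inner product
given by $\omega$. It sends $a$ to $u\tilde au^*$, which has the same norm as
$\tilde a$. So $\omega(\tilde a^2)\le\omega(a^2)$, with equality only if
$a=u\tilde au^*$. This proves the inequality. Equality requires both
$b=9\tilde a$ and $a=u\tilde au^*$, which gives \eqref{matching}.
\end{proof}

Now let $\M$ be a von Neumann algebra with a faithful normal tracial state
$\tau$. This covers $M_d(\CC)$. Through the GNS representation, it also covers
arbitrary tracial states on C$^*$-algebras.

\begin{theorem}\label{main}
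No seven positive elements of $\M$ have Gram matrix $G$ with respect to the
inner product $\tau(AB)$.
\end{theorem}

\begin{proof}
Suppose that $P,Q,P',Q',R,R',T\in\M$ are such elements. The norm of a linear
combination is determined by the Gram matrix and $\tau$ is faithful, so the
relations \eqref{linear} hold in $\M$. For positive $A$ and $B$, the number
$\tau(AB)$ is the squared $2$-norm of $\sqrt A\sqrt B$. The zeros of $G$
therefore give
\begin{equation}\label{zeros}
PP'=QQ'=RR'=0.
\end{equation}
Put
\[
E=P+P'=Q+Q',\quad W=P+Q,\quad V=P'+Q',\quad Y=P-Q=Q'-P'.
\]
The values \eqref{values} are determined by $G$, so they hold with $\tau$ in
place of $\Tr$.

All seven elements lie in the corner of $\M$ given by the support of $E$. We
pass to this nonzero corner and keep the restriction of $\tau$, which is a
faithful normal finite trace. Thus $E$ is injective. By \eqref{zeros}, $E$
commutes with $P$ and $Q$, so $W$ commutes with $V=2E-W$. From \eqref{linear}
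we have $3V\le2R+9R'\le9W$. Hence $E\le2W$, and $W$ is injective too. In the
abelian von Neumann algebra generated by $W$ and $V$ we can write
\[
V=sW,\qquad0\le s\le3.
\]

\medskip\noindent{\it The first matching.}
Using \eqref{zeros} and the two expressions for $Y$, we find
\[
Y^2=PQ'+QP'=WV,\qquad YW=Q'P-P'Q=VY.
\]
Let $U={\rm sgn}(Y)$. It is a strong limit of odd polynomials in $Y$, and $Y^2$
commutes with $W$ and $V$, so $UW=VU$. The projection $U^2$ is the support of
$WV$, which is the support of $V$. Therefore
\[
\tau(W^2U^2)=\tau(UW^2U)=\tau(V^2U^2)=\tau(V^2)=\tau(W^2),
\]
where the last equality is from \eqref{values}. As $W$ is injective, $U^2=1$.
So $U$ is a self-adjoint unitary, and conjugation by $U$ exchanges $W$ and $V$.
Then $W=UVU=(UsU)sW$, which shows that
\begin{equation}\label{flip}
UsU=s^{-1},\qquad\tfrac13\le s\le3.
\end{equation}
Let $\N$ be the commutant of $W$ in $\M$. On $\N$, the formula
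$\omega(y)=\tau(W^2y)$ defines a faithful normal finite trace. For every bounded
Borel function $h$ on $[1/3,3]$, conjugating by $U$ gives
\begin{equation}\label{symm}
\omega\big(h(s)\big)=\tau\big(V^2h(s^{-1})\big)=\omega\big(s^2h(s^{-1})\big).
\end{equation}

\medskip\noindent{\it The second matching.}
Let $r$ be the support of $R'$. Since $W=R+R'$ and $RR'=0$, we have $r\in\N$ and
$R'=Wr$. Put $z=2-3s\in\N$. Then $z\le1$ by \eqref{flip}, and
\[
\sqrt W(z+7r)\sqrt W=2W-3V+7R'=T\ge0.
\]
So $z+7r\ge0$, and Lemma~\ref{wall} applies. Here $f$ is the spectral projection
of $s$ for $(2/3,3]$, and
\[
a=(2-3s)f^\perp,\qquad b=(9-3s)f,\qquad14z-81=-53-42s.
\]
After moving the term containing $f$ to the right, the inequality of the lemma
reads
\begin{equation}\label{lower}
-53\,\tau(R'^2)-42\,\tau(R'V)\le\omega\big(\Phi(s)\big),
\end{equation}
where
\[
\Phi(\lambda)=\begin{cases}9(2-3\lambda)^2&\text{if }\lambda\le2/3,\\
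\lambda^2-48\lambda-44&\text{if }\lambda>2/3.\end{cases}
\]
For $\lambda\le2/3$ and for $\lambda\ge3/2$ we have
\[
\Phi(\lambda)+\lambda^2\Phi(1/\lambda)=37-156\lambda+37\lambda^2.
\]
For $2/3<\lambda<3/2$ the left side is smaller than the right side by
$80-60\lambda+80\lambda^2>0$. By \eqref{symm} and $\tau(V^2)=\tau(W^2)$, it
follows that
\begin{equation}\label{upper}
\omega\big(\Phi(s)\big)\le\tfrac12\,\omega(37-156s+37s^2)
=37\,\tau(W^2)-78\,\tau(WV).
\end{equation}
Now insert the values \eqref{values}. Since
\[
-53\cdot4648-42\cdot7086=-543956=37\cdot16996-78\cdot15036,
\]
the left side of \eqref{lower} equals the right side of \eqref{upper}. So
equality holds in Lemma~\ref{wall}, and we obtain $u\in\N$ satisfying
\eqref{matching}.

In particular $9a=ubu^*\le7$. Thus $1/3$ is not an eigenvalue of $s$, because
$a$ would be $1$ on the eigenspace. By \eqref{flip}, $3$ is not an eigenvalue of
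$s$ either. Hence the support of $b$ is all of $f$, and $b=9u^*au$ forces
$u^*u=f$.

\medskip\noindent{\it Comparing the matchings.}
By \eqref{flip}, $Uf^\perp U$ is the spectral projection of $s$ for $[3/2,3]$,
so $Uf^\perp U\le f$. Consequently
\[
\tau(f^\perp)=\tau(Uf^\perp U)\le\tau(f)=\tau(uu^*)\le\tau(f^\perp).
\]
As $\tau$ is finite and faithful, we conclude that $Uf^\perp U=f$ and
$uu^*=f^\perp$. But $u$ belongs to $\N$, on which $\omega$ is a trace. So
\[
\omega(f^\perp)=\omega(f)=\tau(W^2Uf^\perp U)=\tau(V^2f^\perp)
=\omega(s^2f^\perp)\le\tfrac49\,\omega(f^\perp).
\]
This yields $\omega(f^\perp)=\omega(f)=0$, contradicting
$\omega(1)=\tau(W^2)>0$.
\end{proof}

\begin{corollary}\label{cor}
Let $n\ge7$.
\begin{enumerate}
\item[(i)] The closure of $\CS^n$ contains a rational matrix of rank $4$ that is
not the Gram matrix of positive elements of any finite von Neumann algebra.
\item[(ii)] Neither $\CS^n$ nor the set of all $n\times n$ Gram matrices of
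positive elements of finite von Neumann algebras is closed.
\item[(iii)] For every $d$ there is a realizable configuration of $n$ vectors
that cannot be realized in $M_d(\CC)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), add $n-7$ zero rows and columns to $G$ and use Theorems~\ref{model}
and~\ref{main}. Both sets in (ii) contain $\CS^n$ and omit this matrix. For a
fixed $d$, the Gram matrices of $n$-tuples of positive elements of $M_d(\CC)$
form a closed set, since bounded Gram matrices come from bounded tuples. By
(ii), this set is not all of $\CS^n$.
\end{proof}

A tracial ultraproduct of matrix algebras is a finite von Neumann algebra. So
part (i) shows that the description of the closure of $\CS^n$ in \cite{BLP}
fails for $n\ge7$. The example also shows what prevents a passage to the limit.
Elements of the ultraproduct are represented by sequences bounded in operator
norm, whereas convergence of Gram matrices bounds only the $2$-norms. With the
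normalized trace, our $d\times d$ compressions must be multiplied by $\sqrt d$,
and their operator norms tend to infinity.

The five vectors of \cite{FW} behave differently from our seven: their Gram
matrix is not even in the closure of $\CS^5$ \cite{LP}. This fact has been
deduced from the ultraproduct description (see \cite{AKN}), so we record a
direct argument showing that it is unaffected. Let $A_k$ ($k\in\ZZ/5\ZZ$) be
positive matrices, and write $\|\cdot\|$ for the Hilbert--Schmidt norm. Put
$\delta_k=\sqrt{\Tr(A_{k-1}A_{k+1})}$ and $X_k=A_{k+1}-A_{k-1}$, and let $p_k$
be the support of the positive part $X_k^+$. The matrix
$C_k=A_{k+1}-X_k^+=A_{k-1}-X_k^-$ satisfies
\[
\|C_k\|^2=\Tr\big((A_{k+1}-X_k^+)(A_{k-1}-X_k^-)\big)\le\delta_k^2.
\]
So $p_k^\perp A_{k+1}=p_k^\perp C_k$ and $p_kA_{k-1}=p_kC_k$ have norm at most
$\delta_k$. Comparison with $\Tr(p_{k+1}^\perp A_kp_kA_{k+1})$ gives
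\[
\Tr(A_kA_{k+1})\le\|A_kp_k\|\,\|A_{k+1}p_{k+1}^\perp\|
+\delta_k\|A_k\|+\delta_{k+1}\|A_{k+1}\|.
\]
Summing over $k$ and using $\|A_kp_k\|^2+\|A_kp_k^\perp\|^2=\|A_k\|^2$, we get
\[
2\sum_k\Tr(A_kA_{k+1})\le\sum_k\|A_k\|^2+4\sum_k\delta_k\|A_k\|.
\]
This inequality passes to limits of Gram matrices. The vectors of \cite{FW}
violate it, since they satisfy
$\langle\mathbf v_{k-1},\mathbf v_{k+1}\rangle=0$ and
$2\langle\mathbf v_k,\mathbf v_{k+1}\rangle=\sqrt5>1+\cos(\pi/5)=|\mathbf v_k|^2$.

\end{document}
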